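\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QH}{\mathcal{QH}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\tS}{\widetilde S}
\newcommand{\tJ}{\widetilde J}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title[Singular vectors and quasiharmonic polynomials]
{Singular vectors and quasiharmonic polynomials for finite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

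\begin{document}

\begin{abstract}
We settle, for all finite Coxeter groups, three conjectures of Berenstein
and Burman on quasiharmonic polynomials. The flatness conjecture is true,
and the finiteness conjecture is true for generic parameters. The conjecture
that all singular vectors deform to quasiharmonics is true exactly for
$A_n$, $D_4$, $H_3$, $H_4$ and the odd dihedral groups. Our main tool is the
Jantzen filtration of the polynomial representation of the rational
Cherednik algebra.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In this paper we study when the singular vectors of a rational Cherednik
algebra $H_c(W)$ deform to quasiharmonic polynomials. Here $W$ is an
irreducible finite Coxeter group of rank $\ell\ge2$, with reflection
representation $V$ and degrees $d_1\le\dots\le d_\ell=h$, and $c$ is a class
function on the reflections. A polynomial in $S=S(V)$ is \emph{singular} if
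it has no constant term and all Dunkl operators kill it. It is
\emph{quasiharmonic} if it is killed by the invariant combinations of Dunkl
operators of degrees $1,\dots,h-1$. Let $\QH^{(c)}\subset S$ be the space of
quasiharmonics, and let $\QH\subset\CC[c]\otimes S$ be the same space for
indeterminate $c$. Evaluation gives an inclusion
$\ev_c\QH\subset\QH^{(c)}$, which can be strict.

Berenstein and Burman \cite[Section 1.4]{BB} introduced these spaces in
order to deform finite-dimensional $H_c(W)$-modules, and made three
conjectures. The terms used in the second are recalled in Section
\ref{SSec:Flat}.
\begin{itemize}
\item[(A)] If $r\equiv d_i-1\bmod h$ for some $i$, then
$\QH_r^{(r/h)}=\ev_{r/h}\QH_r$.
\item[(B)] If $r$ is $W$-good, then the copy $V^{(r;c)}$ of $V$ in
$\QH_r^{(c)}$ generates an ideal of finite codimension.
\item[(C)] For every $c$, all singular vectors belong to $\ev_c\QH$.
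\end{itemize}
If $W$ has two classes of reflections, (C) concerns a two-parameter family.
It is then natural to consider also the one-parameter family. Let $\QH'$ be
defined like $\QH$, using only constant functions $c$; for groups with one
class, $\QH'=\QH$.
\begin{itemize}
\item[(C$'$)] For every constant $c$, all singular vectors belong to
$\ev_c\QH'$.
\end{itemize}

The paper \cite{BB} treats dihedral groups, with $c$ constant or generic,
and gives computations for small symmetric groups. Its sequel \cite{BB2}
concerns invariants. We know of no further progress on the conjectures.

\begin{maintheorem}\leavevmode
\begin{enumerate}
\item Conjecture \textup{(A)} holds for every $W$. In fact
$\QH_r^{(c)}=\ev_c\QH_r$ for every $r\ge1$ and every real constant
$c\ge r/h$.
\item Conjecture \textup{(B)} holds for every $W$, for all $c$ outside a
hypersurface that does not contain the constant $r/h$. It does not hold for
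all regular $c$.
\item Conjecture \textup{(C)} holds if and only if $W$ is $A_n$, $D_4$,
$H_3$, $H_4$, or $I_2(p)$ with $p$ odd.
\item Statement \textup{(C$'$)} holds if and only if $W$ is $A_n$, $D_4$,
$F_4$, $H_3$, $H_4$, or $I_2(p)$ with any $p\ge3$.
\end{enumerate}
\end{maintheorem}

We also prove a substitute for (C$'$) that is valid for every $W$ (Theorem
\ref{Th:Principal}). The lowest component of each term of the Jantzen
filtration of $S$ deforms to quasiharmonics. If the numerator of $c$ is at
least $\ell h/2-h+1$, no other singular vector does. For the groups where
(C$'$) fails, we do not determine all deformable singular vectors at smaller
numerators.

Singular vectors were introduced by Dunkl, de Jeu and Opdam \cite{DJO}. They
were classified by Dunkl in type $A$ \cite{Du1,Du2}, and by Feigin and
Silantyev \cite{FS} in the isotypic component of $V$ for constant $c$. The
Jantzen filtration of $S$ is described in type $A$ in \cite{ES}, and the
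characters of the simple modules for $H_3$ are found in \cite{BP}. Our
treatment of the filtration extends Etingof's theorem \cite{Et} on the
support of the simple quotient of $S$. From that paper we take the use of
the Macdonald--Mehta integral, and from Bezrukavnikov and Etingof \cite{BE}
the idea of localizing at a point. Evaluation at an eigenvector of a Coxeter
element already appears in \cite[Section 1.3]{BB}, in a proof whose idea is
credited there to Etingof.

Section \ref{Sec:Flat} fixes notation and proves parts (1) and (2). Section
\ref{Sec:Const} studies the Jantzen filtration. The negative halves of (3)
and (4) are proved in Section \ref{Sec:Counter}, and the positive halves in
Section \ref{Sec:Positive}. Section \ref{Sec:App} is an appendix containing
a multiplicity formula needed for $F_4$ and $H_4$.

\section{Flat deformations: general case}\label{Sec:Flat}

\subsection{Notation}

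We identify $V$ with $V^*$ by the invariant form, so that $S=\bigoplus S_r$
is the algebra of polynomial functions on $V$. Let $\mm=\bigoplus_{r>0}S_r$,
and let $x_1,\dots,x_\ell$ be a real orthonormal basis of $V$. Sums over $s$
run over the $N=\ell h/2$ reflections. The positive roots $\alpha_s$ satisfy
$(\alpha_s,\alpha_s)=2$. Put $\delta=\prod_s\alpha_s$, and let $\eps$ be the
sign character. The Dunkl operators are
\[
\nabla_y=\partial_y-\sum_s c(s)(\alpha_s,y)\frac{1-s}{\alpha_s},
\qquad \nabla_i=\nabla_{x_i}.
\]
They commute and satisfy the Euler identity
\begin{equation}\label{Eq:Euler}
\sum_i x_i\nabla_i=\deg-\sum_s c(s)(1-s).
\end{equation}
For an irreducible $W$-module $\tau$, let $\kappa_\tau$ be the scalar by
which $\sum_s(1-s)$ acts on $\tau$. It is an integer, and
$\kappa_{\tau\otimes\eps}=2N-\kappa_\tau$. It vanishes only for the trivial
module.

A \emph{submodule} of $S$ is an ideal stable under $W$ and all $\nabla_y$.
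By \eqref{Eq:Euler} submodules are graded. Let $\Sing=\bigoplus\Sing_r$ be
the space of singular vectors; $c$ is \emph{regular} if $\Sing=0$. A
$W$-stable subspace $U\subset\Sing$ generates the submodule $SU$. The lowest
component of a proper nonzero submodule consists of singular vectors.

The form $\langle f,g\rangle=(f(\nabla)g)(0)$ is symmetric and
$W$-invariant, and it makes $x_i$ adjoint to $\nabla_i$. Its radical is the
largest proper submodule.

\subsection{Submodules and the Coxeter eigenvector}

\begin{lemma}\label{Lm:Sub}
Let $M\ne0$ be a submodule.
\begin{enumerate}
\item $M$ contains a power of $\delta$.
\item If $\tau$ occurs in degree $r$ of $\Sing$ or of $M/\mm M$, then
$\sum_sc(s)(1-s)$ acts on $\tau$ by $r$. For constant $c$ this says that
$r=c\kappa_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
The nonzero ideal $M[\delta^{-1}]$ is stable under all $\partial_y$, so it
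contains $1$. For (2), the left side of \eqref{Eq:Euler} kills $\Sing$ and
maps $M$ into $\mm M$.
\end{proof}

Let $e_1,\dots,e_\ell$ be basic invariants, $\deg e_i=d_i$, and let
$I=(e_1,\dots,e_{\ell-1})$. Let $\gamma$ be a Coxeter element and
$\zeta=e^{2\pi i/h}$. The $\zeta$-eigenvector $\lambda$ of $\gamma$ lies on
no mirror. Invariants of degrees $1,\dots,h-1$ vanish at $\lambda$, so the
zero set of $I$ is the union of the lines $\CC w\lambda$, $w\in W$. The
differentials $de_i$ are independent off the mirrors. Thus the complete
intersection $S/I$ is generically reduced, hence reduced (cf.\
\cite[Section 1.3]{BB}). Its Hilbert series
$\prod_{i<\ell}(1-t^{d_i})/(1-t)^\ell$ has constant coefficients from the
degree
\[
j_0=N-h+1
\]
onwards.

\begin{lemma}\label{Lm:Cox}
Let $0\ne U\subset\Sing_r$ be $W$-stable.
\begin{enumerate}
\item $U\cap I=0$; that is, $U$ embeds into the functions on $W\lambda$.
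\item $\zeta^r$ is an eigenvalue of $\gamma$ on $U$.
\item $S_j=I_j+S_{j-r}U$ for all $j\ge r+j_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{Lm:Sub}(1), a nonzero $W$-stable space of singular vectors has
no common zero off the mirrors. This proves (1). It also shows that
evaluation at $\lambda$ is a nonzero eigenvector of $\gamma$ in $U^*$. Since
$W$-modules are self-dual, (2) follows. Finally, a generic $u\in U$ vanishes
at no point of $W\lambda$. Multiplication by $u$ is then injective on $S/I$,
so it is bijective from degree $j-r\ge j_0$ to degree $j$.
\end{proof}

\begin{lemma}\label{Lm:Gap}
If $\tau$ is nontrivial, then $\kappa_\tau\ge h$.
\end{lemma}

\begin{proof}
Let $m_1,\dots,m_{\dim\tau}\ge1$ be the degrees in which $\tau$ occurs in
the coinvariant algebra. By Molien's formula their average is
$\kappa_\tau/2$. The eigenvalues of $\gamma$ on $\tau$ are the
$\zeta^{-m_i}$ \cite[Proposition 4.5]{Sp}. As $\tau$ is self-dual, the
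multiset of residues of the $m_i$ modulo $h$ is stable under negation. So
their representatives in $\{1,\dots,h\}$ have average at least $h/2$. Each
$m_i$ is at least its representative.
\end{proof}

\subsection{Conjectures (A) and (B)}\label{SSec:Flat}

\begin{theorem}\label{Th:Flat}
Let $c$ be any class function such that $\Sing_j=0$ for all $j<r$. Then
$\QH_r^{(c)}=\ev_c\QH_r$, and this space has dimension $\dim(S/I)_r$. The
hypothesis holds for every real constant $c\ge r/h$.
\end{theorem}

\begin{proof}
The form is nondegenerate in degrees below $r$. Hence $q\in S_r$ is killed
by $e_1(\nabla),\dots,e_{\ell-1}(\nabla)$ if and only if
$\langle I_r,q\rangle=0$. The radical of the form in degree $r$ is
$\Sing_r$, which meets $I_r$ trivially by Lemma \ref{Lm:Cox}(1). Therefore
$\dim\QH_r^{(c)}=\dim S_r-\dim I_r$.

The same computation applies to generic parameters. So the matrix of
$(e_i(\nabla))_{i<\ell}$ on $S_r$, whose entries are polynomials in the
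parameter, has its generic rank at $c$. By Cramer's rule, every vector in
its kernel at $c$ is the value of a polynomial solution. The last assertion
follows from Lemmas \ref{Lm:Sub}(2) and \ref{Lm:Gap}.
\end{proof}

If $r$ is $W$-good in the sense of \cite{BB}, then in particular, for the
constant $c=r/h$, there is an irreducible $W$-module $U\subset\Sing_r$ of
dimension $\ell$ with $\dim S/SU<\infty$. This is all that we use. For
regular $c$, the multiplicity of $V$ in $\QH_r^{(c)}$ is the number of $i$
with $d_i-1\equiv r\bmod h$ \cite[Section 1.3]{BB}. When it equals one,
$V^{(r;c)}$ denotes that copy of $V$.

\begin{theorem}\label{Th:Finite}
Let $r$ and $U$ be as above. There are a polynomial $\Phi(c)$ with
$\Phi(r/h)\ne0$ and a family of $W$-modules $U^{(c)}\subset\QH_r^{(c)}$ with
$U^{(r/h)}=U$, such that the algebras $S/SU^{(c)}$ form a flat family of
complete intersections of dimension $r^\ell$ over $\{\Phi\ne0\}$.

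If $r\equiv d_i-1\bmod h$ for some $i$, then this $i$ is unique, and
$U^{(c)}=V^{(r;c)}$ for all regular $c$ with $\Phi(c)\ne0$.
\end{theorem}

\begin{proof}
By Theorem \ref{Th:Flat} and averaging over $W$, the inclusion
$U\subset\QH_r^{(r/h)}$ lifts to a $W$-map $\iota:U\to\QH_r$. Put
$U^{(c)}=\ev_c\iota(U)$, and let $\Phi$ be the resultant of the image of a
basis of $U$. Then $\Phi(r/h)\ne0$. Wherever $\Phi\ne0$, these $\ell$ forms
of degree $r$ are a regular sequence. This proves the first part.

At $c=r/h$ the module $S/SU$ is simple \cite[Theorem 2.3(iv)]{CE}, so
$U=\Sing_r$. By \cite[Section 4]{FS}, the multiplicity of $V$ in $\Sing_r$
is the number of $i$ with $d_i-1\equiv r\bmod h$. If this number is
positive, it must be one, and $U\cong V$.
\end{proof}

The next example completes the proof of parts (1) and (2) of the Main
Theorem.

\begin{example}
Let $W$ be the symmetric group on four letters. The number $r=3$ is
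$W$-good, and $c=5/12$ is regular. With $L=\sum\nabla_i^2$ and
$e_1=\sum x_i^2$ one has $L(e_1y)=(10-24c)y$ for $y\in V$. The cubic
invariant operator kills $e_1V$, because it maps it equivariantly to the
constants. Hence $V^{(3;5/12)}=e_1V$, and the quotient by this space is
infinite-dimensional.
\end{example}

\section{Singular vectors: the case of a constant parameter}
\label{Sec:Const}

A constant that is not a positive non-integer rational number is regular
\cite{DJO}. So in this section $c=m/d$ in lowest terms, with $m\ge1$ and
$d\ge2$. Let $a$ be the number of degrees of $W$ divisible by $d$. For
$x\in V$, let $a_x$ be the same number for the stabilizer $W_x$.

In Sections \ref{SSec:Jantzen} and \ref{SSec:Local} we allow $W$ to be
reducible and to have fixed vectors. Lemma \ref{Lm:Sub} holds in that
generality.

\subsection{The Jantzen filtration}\label{SSec:Jantzen}

Let $R=\CC[t]_{(t)}$ and $\tS=R\otimes S$, with the Dunkl operators and the
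form taken at the parameter $c+t$. Put
\[
\tJ^k=\{f\in\tS\mid\langle f,\tS\rangle\subset t^kR\},
\]
and let $J^k$ be its image in $S=\tS/t\tS$. These are submodules, $J^k=S$
for $k\le0$, and $J^1$ is the largest proper submodule of $S$. Each $\tS_r$
has an orthogonal basis $f_i$ with
\begin{equation}\label{Eq:Diag}
\langle f_i,f_i\rangle=t^{k_i}u_i,\qquad u_i\in R^\times.
\end{equation}
The space $J^k_r$ is spanned by the reductions of the $f_i$ with $k_i\ge k$.

\begin{proposition}\label{Pr:Length}
One has $J^{a+1}=0$. For every integer $j>2c$, the submodule $\tJ^a$ is
generated by $\delta^j$. In particular, $J^a$ is the smallest nonzero
submodule of $S$.
\end{proposition}

\begin{proof}
Let $L=\sum\nabla_i^2$ and $G(f,g)=\langle e^{L/2}f,e^{L/2}g\rangle$. The
operators $e^{\pm L/2}$ preserve all submodules, so $G$ defines the same
filtration $\tJ^k$. At a parameter $z$ with $\operatorname{Re}z\le0$, the
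formulas of Dunkl and Macdonald--Mehta (see \cite[Section 3.2]{Et}) give
\[
G(f,g)=\prod_i\frac{\Gamma(1-z)}{\Gamma(1-d_iz)}\int fg\,|\delta|^{-2z},
\]
the integral being taken over the real form of $V$ against the standard
Gaussian measure. The left side is a polynomial in $z$. If $\delta^j$
divides $f$, the integral is holomorphic for $\operatorname{Re}z<j/2$, and
the identity persists there. The product has a zero of order exactly $a$ at
$z=c$. Hence for $j>2c$
\begin{equation}\label{Eq:Order}
\delta^j\in\tJ^a,\qquad
G(\delta^j,\delta^i)\notin t^{a+1}R\quad\text{if }i\equiv j\bmod2,
\end{equation}
the second statement because the integrand is nonnegative.

If $J^{a+1}\ne0$, then by Lemma \ref{Lm:Sub} we have
$\delta^i+tg\in\tJ^{a+1}$ for some $g$ and some $i\equiv j\bmod2$. Since
$G(\delta^j,g)\in t^aR$, this contradicts \eqref{Eq:Order}.

Thus all $k_i\le a$ in \eqref{Eq:Diag}, and
$t^{-a}\langle\cdot,\cdot\rangle$ induces in each degree a perfect pairing
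between $\tJ^a/t\tJ^a$ and $S$. Suppose that $\delta^j$ generates a proper
submodule of $\tJ^a$. By Nakayama's lemma its annihilator in $S$ is a
nonzero submodule. This annihilator contains $\delta^i$, and hence
$e^{L/2}\delta^i$, for all large $i$. Again this contradicts
\eqref{Eq:Order}. The last assertion follows from Lemma \ref{Lm:Sub}(1).
\end{proof}

\subsection{Localization}\label{SSec:Local}

For an ideal $M$ we write $M_x$ for its localization at the point $x$. We
write $J^k(W_x)\subset S$ for the Jantzen filtration of the group $W_x$
acting on $V$.

\begin{proposition}\label{Pr:Local}
For all $x\in V$ and $i\ge0$ one has $J^{a-i}_x=J^{a_x-i}(W_x)_x$.
\end{proposition}

\begin{proof}
Let $\tS_x$ be the local ring of $\tS$ at $t=0$ and $x$. Its elements are
fractions with $W_x$-invariant denominators, so the Dunkl operators
$\nabla'_y$ of $W_x$ act on it. Call an ideal of $\tS_x$ \emph{admissible}
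if it is stable under $W_x$ and all $\nabla'_y$. We have
\[
\nabla'_y-\nabla_y=(c+t)\sum_{s\notin W_x}\frac{(\alpha_s,y)}{\alpha_s}(1-s),
\]
and these $\alpha_s$ are units in $\tS_x$. It follows that the localization
of a submodule is admissible. It also follows that, for admissible $K$, the
set $\{f\in\tS\mid wf\in K\text{ for all }w\in W\}$ is a submodule.

By Proposition \ref{Pr:Length}, $\tJ^a_x$ is therefore the smallest
admissible ideal containing $\delta^j$. The same argument applies to $W_x$,
whose discriminant differs from $\delta$ by a unit of $\tS_x$. Hence
$\tJ^a_x=\tJ^{a_x}(W_x)_x$. Finally
$\tJ^{a-i}=\{f\mid t^if\in\tJ^a\}$, and likewise for $W_x$. This operation
and reduction modulo $t$ both commute with localization.
\end{proof}

\begin{corollary}\label{Cr:Supp}
Let $x\in V$.
\begin{enumerate}
\item For $1\le k\le a$, the ideal $J^k$ vanishes at $x$ if and only if
$a_x>a-k$.
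\item If a submodule $M$ vanishes at $x$, then $M_x\subset J_x^{a-a_x+1}$.
In particular, $M=0$ if $a_x=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The ideal $J^1(W_x)$ consists of all $f$ such that $(g(\nabla')f)(0)=0$ for
every $g$. It is stable under $\nabla'_x=\partial_x$, hence under
translation by $\pm x$, and these translations commute with $\nabla'$. So it
also consists of all $f$ such that $(g(\nabla')f)(x)=0$ for every $g$. Thus
$J^1(W_x)$ vanishes at $x$. It also contains $M$, because $M_x$ is stable
under $\nabla'$. Now apply Propositions \ref{Pr:Length} and \ref{Pr:Local}.
\end{proof}

The case $k=1$ of (1) is Etingof's theorem \cite[Theorem 3.1]{Et}.

\subsection{Principal singular vectors}

From now on $W$ is again irreducible.

\begin{lemma}\label{Lm:Depth}
If $k\ge1$, then $\Sing\cap J^k\subset\mm J^{k-1}$.
\end{lemma}

\begin{proof}
Let $v\in\Sing\cap J^k$ be of type $\tau$, and so of degree $c\kappa_\tau$.
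Lift it to $\tilde v\in\tJ^k$ of the same type and degree. Then
$\nabla_i\tilde v=tg_i$ with $g_i\in\tJ^{k-1}$. By \eqref{Eq:Euler},
$\sum x_ig_i=-\kappa_\tau\tilde v$, and $\kappa_\tau\ne0$.
\end{proof}

\begin{definition}
For $1\le k\le a$, let $\mu_k$ be the lowest degree of $J^k$, and let
$\Pi_k=J^k\cap S_{\mu_k}$. The elements of $\bigoplus_k\Pi_k$ are the
\emph{principal} singular vectors.
\end{definition}

Lemma \ref{Lm:Depth} gives $0<\mu_1<\dots<\mu_a$.

\begin{theorem}\label{Th:Principal}
Every principal singular vector belongs to $\ev_c\QH'$. If $m\ge N-h+1$,
then no other singular vector belongs to $\ev_c\QH'$.
\end{theorem}

\begin{proof}
An element $q\in\tS$ is quasiharmonic if and only if $\langle I,q\rangle=0$,
since the form on $\tS$ has no kernel. Clearing denominators, we see that
$\ev_c\QH'$ is the set of reductions of such $q$.

Take a basis \eqref{Eq:Diag} in degree $\mu_k$. As $\mu_{k+1}>\mu_k$ (or
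$k=a$), all $k_i\le k$. For $z\in W\lambda$ put
\[
q_z=\sum_i t^{k-k_i}u_i^{-1}f_i(z)\,f_i .
\]
Then $\langle f,q_z\rangle=t^kf(z)$ for all $f\in\tS_{\mu_k}$, so $q_z$ is
quasiharmonic. Modulo $t$ only the terms with $k_i=k$ survive. The
corresponding $f_i$ reduce to a basis of $\Pi_k$, which is linearly
independent on $W\lambda$ by Lemma \ref{Lm:Cox}(1). Hence the reductions of
the $q_z$ span $\Pi_k$.

Now let $m\ge j_0$, and let $v\in\Sing_r$ be non-principal, with
$v\in J^k\setminus J^{k+1}$. Then $r>\mu_k$. Both numbers are integers of
the form $m\kappa_\tau/d$, hence multiples of $m$. So $r\ge\mu_k+j_0$. By
Lemma \ref{Lm:Cox}(3), applied to $\Pi_k$, and Nakayama's lemma,
\[
\tS_r=RI_r+\sum_ix_i\tJ^k_{r-1}.
\]
Suppose that $v$ is the reduction of a quasiharmonic $q\in\tS_r$. Then $q$
is orthogonal to $I_r$. Also $\nabla_iq\in t\tS$, so for $f\in\tJ^k$ we get
$\langle x_if,q\rangle=\langle f,\nabla_iq\rangle\in t^{k+1}R$. Thus
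$q\in\tJ^{k+1}$ and $v\in J^{k+1}$, a contradiction.
\end{proof}

\section{Singular vectors: counterexamples}\label{Sec:Counter}

For a conjugacy class $C$ of reflections, put
$\delta_C=\prod_{s\in C}\alpha_s$. Reflections in $C$ change its sign, and
the others fix it. It follows at once that $\delta_C^m$ is singular whenever
$m$ is odd and $c|_C=m/2$.

\subsection{Groups with two classes of reflections}

\begin{theorem}\label{Th:Two}
Conjecture \textup{(C)} fails for $B_n$, for $F_4$, and for $I_2(p)$ with
$p$ even.
\end{theorem}

\begin{proof}
Let $C_1,C_2$ be the two classes; in type $B_n$ let $C_2$ consist of the
sign changes. Write $c=(c_1,c_2)$ and $\delta_i=\delta_{C_i}$.

We claim that the radical of the form is $S\delta_2$ if $c_2=1/2$ and $c_1$
is irrational. It contains $S\delta_2$. Let $\tau$ be the type of a minimal
generator. Class sums of reflections act on $\tau$ by integers, so Lemma
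\ref{Lm:Sub}(2) forces $C_1$ to act trivially. Thus $\tau$ is a nontrivial
module over $W/\langle C_1\rangle$. This group has order two, except for
$F_4$, where it is the symmetric group on three letters. If $\dim\tau=1$,
the generator is divisible by $\delta_2$. If $W=F_4$ and $\dim\tau=2$, the
generator has degree $6<\deg\delta_2$, so it has the lowest degree and is
singular. But $\gamma$ acts on $\tau$ with order three and $\zeta^6=-1$,
contrary to Lemma \ref{Lm:Cox}(2). The claim follows.

Let $q\in\QH_r$ with $r\ge\deg\delta_2+j_0$. For $c$ as above, $\ev_cq$ is
orthogonal to $I$ and to $S\delta_2$. By Lemma \ref{Lm:Cox}(3) it lies in
the radical, so it is divisible by $\delta_2$. By continuity the same is
true for $c_2=1/2$ and every $c_1$. Hence, for large odd $m$, the singular
vector $\delta_1^m$ at $c=(m/2,1/2)$ is not in $\ev_c\QH$.
\end{proof}

\begin{example}
For $B_2$ put $u=x_1^2-x_2^2$ and $w=2x_1x_2$. The isotypic component of $u$
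in $\QH_6$ is generated by $(1-2c_2)u^3-(3-2c_1)uw^2$. This generator
vanishes at $c=(3/2,1/2)$, where $u^3$ is singular. At this point
$\dim\QH_6^{(c)}>2$, so the assertion of \cite[Section 2.4]{BB} that this
dimension is always two needs a restriction on $c$. We do not use that
assertion.
\end{example}

\subsection{Constant parameters}

\begin{theorem}\label{Th:Counter}
Statement \textup{(C$'$)} fails for $B_n$ with $n\ge3$, for $D_n$ with
$n\ge5$, and for $E_6$, $E_7$, $E_8$.
\end{theorem}

We need three lemmas. Call a homogeneous $v\in S$ \emph{$d$-simple} if it is
singular for $c=1/d$ and $\langle v,v\rangle$, as a polynomial in $c$, has a
simple zero at $1/d$.

We use Rouquier's translation principle \cite[Theorem 5.5]{Ro} in the
following case. For $d\ge3$ there are infinitely many integers $k>0$ such
that the categories $\mathcal O$ for the constants $1/d$ and $1/d+k$ are
equivalent as highest weight categories, with each standard module $M(\tau)$
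going to $M(\tau)$.

\begin{lemma}\label{Lm:Shift}
Let $d\ge3$. Suppose that there is a $d$-simple vector whose degree exceeds
the value of $\mu_1$ at $c=1/d$. Then \textup{(C$'$)} fails.
\end{lemma}

\begin{proof}
Let $v$ be this vector and $c=1/d$. Then $v\notin\mm J^1$. Indeed, if
$v=\sum x_if_i+tg$ with $f_i\in\tJ^1$, then
\[
\langle v,v\rangle=\sum\langle f_i,\nabla_iv\rangle+t\langle g,v\rangle
\in t^2R,
\]
because $\nabla_iv\in t\tS$. So some isotypic component of $v$, of type
$\tau$ say, is not in $\mm J^1$.

For the costandard module $M(\tau)^\vee$ one has
\[
\Hom(M(\tau),J^1)=\Hom_W(\tau,\Sing),\quad
\Hom(J^1,M(\tau)^\vee)=\Hom_W(J^1/\mm J^1,\tau).
\]
Thus a singular vector of type $\tau$ outside $\mm J^1$ exists if and only
if some composite $M(\tau)\to J^1\to M(\tau)^\vee$ is nonzero. By hypothesis
there is also a nonzero map $M(\tau')\to J^1$ with
$\kappa_{\tau'}<\kappa_\tau$.

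Since $J^1$ is the radical of the standard module $S$, Rouquier's
equivalences preserve both properties. So for $c=1/d+k$ there is a singular
vector of degree $c\kappa_\tau>\mu_1$ outside $\mm J^1$. By Lemma
\ref{Lm:Depth} it is not in $J^2$, and hence it is not principal. For large
$k$, Theorem \ref{Th:Principal} applies.
\end{proof}

Our $d$-simple vectors are products of orthogonal roots, that is, generators
of Macdonald representations. Let $W$ be simply laced, let $B$ be a set of
mutually orthogonal roots, and put $v_B=\prod_{\alpha\in B}\alpha$. The
\emph{valence} of a root $\beta\notin\pm B$ is the number of elements of $B$
not orthogonal to it. It is at most $4$ by Bessel's inequality.

Fix $\alpha\in B$. There are $2h-4$ positive roots, other than $\pm\alpha$,
that are not orthogonal to $\alpha$. Let $n_k$ of them have valence $k$, and
put
\[
\nu(B,\alpha)=2+\frac{n_1}2+\frac{n_2+n_3}4+\frac{n_4}8 .
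\]

\begin{lemma}\label{Lm:Roots}
If $\nu(B,\alpha)=d$ for all $\alpha\in B$, then $v_B$ is singular for
$c=1/d$. If in addition any two elements of $B$ are non-orthogonal to a
common root of valence $4$, then $v_B$ is $d$-simple.
\end{lemma}

\begin{proof}
If $y\perp B$, then $\nabla_yv_B$ is skew under all reflections in $B$. It
has degree $|B|-1$, so it vanishes. For the same reason $\nabla_\alpha v_B$
is a multiple of $v_{B\setminus\alpha}$. We compute its coefficient at this
monomial, in orthogonal coordinates extending $B$.

The derivative contributes $2$, and the reflection in $\alpha$ contributes
$-4c$. Let $\beta$ have valence $k$. Changing signs, assume that
$(\beta,\alpha_i)=1$ for $\alpha=\alpha_1,\dots,\alpha_k\in B$. Then
$s_\beta\alpha_i=\alpha_i-\beta$, and
$\beta-\frac12(\alpha_1+\dots+\alpha_k)$ is orthogonal to $B$. Expanding
$(v_B-s_\beta v_B)/\beta$, we find that $\beta$ contributes $-c$ times
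\[
\sum_{i=0}^{k-1}\Bigl(-\frac12\Bigr)^i\,i!\binom{k-1}{i}
=1,\ \tfrac12,\ \tfrac12,\ \tfrac14\qquad(k=1,2,3,4).
\]
Hence $\nabla_\alpha v_B=2(1-c\,\nu(B,\alpha))\,v_{B\setminus\alpha}$, which
proves the first claim.

Deleting the elements of $B$ one at a time writes $\langle v_B,v_B\rangle$
as a product of such linear factors. A deletion never decreases $\nu$. Under
the additional hypothesis, the first deletion strictly increases all the
remaining values of $\nu$. So only the first factor vanishes at $1/d$.
\end{proof}

\begin{lemma}\label{Lm:Bound}
If $a_x<a$, then $\mu_1\le c\kappa_\tau$ for some constituent $\tau$ of the
permutation module on the orbit $Wx$.
\end{lemma}

\begin{proof}
By Corollary \ref{Cr:Supp}, some homogeneous isotypic minimal generator of
$J^1$ does not vanish at $x$. Its type $\tau$ occurs in the functions on
$Wx$, and its degree is $c\kappa_\tau$ by Lemma \ref{Lm:Sub}(2).
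\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Counter}]
Lemma \ref{Lm:Roots} provides the following vectors.
\begin{enumerate}
\item[(i)] In $D_n$, the vector $x_1^2-x_2^2$ is singular for $c=1/n$. Here
$n_2=4n-8$.
\item[(ii)] In $D_n$ or $E_6$, take four orthogonal roots in a subsystem
$D_4$. The other roots of that subsystem have valence $4$. A root outside it
projects to a weight of $D_4$ of squared length $0$ or $1$, so it has
valence $0$ or $2$. Thus $n_4=8$ and $n_2=2h-12$, and $v_B$ is
$(h/2)$-simple. In $D_n$ we take $v_B=(x_1^2-x_2^2)(x_3^2-x_4^2)$.
\item[(iii)] In $E_7$, take seven orthogonal roots. All other roots have
valence $4$, so $n_4=32$. Only $16$ of these $32$ roots lie in the subsystem
$D_6$ orthogonal to a second element of $B$. Hence $v_B$ is $6$-simple.
\item[(iv)] In $E_8$, take the same seven roots. Roots outside $E_7$ have
valence $0$ or $3$. So $n_4=32$ and $n_3=24$, and $v_B$ is $12$-simple.
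\end{enumerate}

\emph{Type $E$.} By Lemma \ref{Lm:Shift} it suffices to show that $\mu_1<4$
for $E_6$ at $c=1/6$, and that $\mu_1<7$ for $E_7$ at $c=1/6$ and for $E_8$
at $c=1/12$. Apply Lemma \ref{Lm:Bound}, taking for $x$ a minuscule weight
in $E_6$ and a root in $E_7$ and $E_8$. The stabilizers are $D_5$, $D_6$,
$E_7$, and $(a_x,a)=(1,2),(2,3),(1,2)$ respectively.

On functions with zero sum on the $27$ weights, $\sum_s(1-s)$ equals $18$
minus the Gram matrix of the weights. On odd and on even functions on the
roots, it equals $2h$ minus the matrix $((\alpha,\beta))$, respectively
$((\alpha,\beta)^2)$, indexed by the positive roots. All three matrices are
positive semidefinite. Hence $\kappa_\tau\le18,36,60$, and $\mu_1\le3,6,5$,
in the three cases.

\emph{Types $B$ and $D$, except $B_3$ and $B_5$.} Put $\eta=1$ for $B_n$ and
$\eta=0$ for $D_n$. Let $v_b=x_1\cdots x_b$ with $b<n+\eta$. Directly from
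the definition,
\[
\nabla_iv_b=\bigl(1-2c(n-b+\eta)\bigr)v_b/x_i\quad(i\le b),\qquad
\nabla_iv_b=0\quad(i>b).
\]
So $v_b$ is $2(n-b+\eta)$-simple. The vectors (i) and (ii) are even in each
variable, so they are singular for $B_n$ as well. Lemma \ref{Lm:Shift} now
applies with the following data.
\[
\begin{array}{l|c|c|c}
W&d&d\text{-simple vector}&\text{lower singular vector}\\ \hline
B_n\ (n\ge4),\ D_n\ (n\ge6),\ n\text{ even}&n&v_{n/2+\eta}&\text{(i)}\\
B_n\ (n\ge7),\ D_n\ (n\ge9),\ n\text{ odd}&n-1&v_{(n+1)/2+\eta}&\text{(ii)}\\
D_5&4&\text{(ii)}&v_3\\
D_7&4&v_5&V\subset S_3
\end{array}
\]
The last entry exists by \cite{FS}, since $4$ is a degree of $D_7$ and
$c=3/h$.

\emph{Types $B_3$ and $B_5$.} Let $c=m/2$ with $m\ge j_0$ odd. Then $a=n$.
By Theorem \ref{Th:Principal} it suffices to find singular vectors in $n+1$
different degrees.

With $\delta_1,\delta_2$ as in Theorem \ref{Th:Two}, the vectors
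$\delta_2^m$, $\delta_1^m$, $\delta^m$ are singular, of degrees $nm$,
$n(n-1)m$, $n^2m$. Multiplication by $\delta_2^m$ carries singular vectors
for $(c_1,c_2)=(m/2,-m/2)$ to singular vectors for $c$. By
\cite[Proposition 4.1]{CE} there are singular vectors of any odd positive
degree $r$ when $2(n-1)c_1+2c_2=r$. This gives the further degree
$nm+(n-2)m$. For $n=3$ we have obtained the degrees $3m,4m,6m,9m$.

For $n=5$ we have obtained $5m,8m,20m,25m$. The symmetric group on five
letters has a singular vector $f$ of type $(3,1,1)$ and degree $5m$ at $m/2$
\cite{Du1}. Then $f(x_1^2,\dots,x_5^2)$ is singular for $B_5$ whenever
$c_1=m/2$, for any $c_2$. This vector and its product with $\delta_2^m$ give
the degrees $10m$ and $15m$.
\end{proof}

\section{Singular vectors: the remaining groups}\label{Sec:Positive}

\begin{theorem}\label{Th:Positive}
Let $W$ be $A_n$, $I_2(p)$, $H_3$, $D_4$, $F_4$ or $H_4$, and let $c$ be
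constant. Then all singular vectors are principal.
\end{theorem}

Together with Theorems \ref{Th:Principal}, \ref{Th:Two} and
\ref{Th:Counter}, this proves parts (3) and (4) of the Main Theorem. The
proof occupies the rest of the section. We keep the notation of Section
\ref{Sec:Const}, and call $\tau$ \emph{singular} if it occurs in $\Sing$.
Its degree $c\kappa_\tau$ is then an integer, so $d$ divides $\kappa_\tau$.
The facts about characters of $W$ that we quote are standard; see \cite{GP}.

\subsection{Restrictions on singular types}

\begin{lemma}\label{Lm:Tools}\leavevmode
\begin{enumerate}
\item All singular vectors have degrees in $[\mu_1,\mu_a]$, and those of
degree $\mu_1$ or $\mu_a$ are principal.
\item If $a_x=0$, then $[\Sing:\tau]\le\dim\tau^{W_x}$.
\item Let $d=2$ and $a_x=1$, and let $C$ be the class of a reflection in
$W_x$. Then every $W$-stable subspace of $\Sing$ vanishing at $x$ lies in
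$S\delta_C^m$. If $W$ has only one class, then
$[\Sing:\tau]\le\dim\tau^{W_x}$ for $\tau\ne\eps$.
\item Let $d=2$, $a=\ell$ and $\kappa_\tau=N$. Suppose that $\tau^{W_x}=0$
whenever $a_x=\ell-1$. Then all singular vectors of type $\tau$ lie in
$J^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $\Sing\subset J^1$. If $U\subset\Sing_r$ is an irreducible
$W$-module, then $SU\supset J^a$. So $r\le\mu_a$, and in the case of
equality $U=\Pi_a$.

(2) By Corollary \ref{Cr:Supp}(2), each $\Sing_r$ embeds into the functions
on $Wx$.

(3) Let $M$ be the submodule generated by the subspace. Then
$M_x\subset J^a_x\subset(S\delta_C^m)_x$, by Corollary \ref{Cr:Supp}(2) and
the minimality of $J^a$. So $M$ is divisible by $\alpha_s^m$ for one
$s\in C$, and by invariance for all of them. If $\tau\ne\eps$, then
$c\kappa_\tau<mN=\deg\delta^m$. With one class, the $\tau$-component of
$\Sing$ therefore embeds into the functions on $Wx$.

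(4) Let $M$ be the submodule generated by these vectors, and let $x\ne0$. If
$a_x\le\ell-2$, then $J^2$ does not vanish at $x$. Otherwise $a_x=\ell-1$,
the module $M$ vanishes at $x$, and $M_x\subset J^2_x$. So $(M+J^2)/J^2$ is
supported at the origin and is finite-dimensional. The operators
$\frac12\sum x_i^2$ and $-\frac12L$ generate a copy of $\mathfrak{sl}_2$,
and $S_r$ has weight $r+\ell/2-cN$. All weights of $M$ are at least
$\ell/2>0$, so this finite-dimensional module is zero.
\end{proof}

By (1), the theorem holds if $a\le1$, or if singular vectors occur in at
most two degrees. If they occur in at most $a$ degrees, these degrees are
exactly $\mu_1,\dots,\mu_a$.

\subsection{Types $A_n$, $I_2(p)$, $H_3$ and $D_4$}

For the symmetric group on $n$ letters, Dunkl \cite{Du1,Du2} proved that
$\Sing$ is a sum of irreducible modules, one for each multiple of $d$ not
exceeding $n$. Their number is $a$, so they are $\Pi_1,\dots,\Pi_a$.

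For $I_2(p)$ and nontrivial $\tau$ one has $\kappa_\tau\in\{p,2p\}$. So
there are at most two degrees.

For $H_3$ we have $a\ge2$ only if $d=2$, and then $a=3$. Take $W_x=I_2(5)$.
The permutation module on the $12$ points of $Wx$ has constituents of
dimensions $1,3,3,5$, with $\kappa=0,10,10,12$. By Lemma \ref{Lm:Tools}(3)
the degrees are $5m,6m,15m$, and $\Sing_{6m}$ is irreducible. Hence
$\Sing_{6m}=\Pi_2$.

For $D_4$ we have $a\ge2$ only if $d=2$ or $4$. Take $W_x=A_2$. The
nontrivial constituents of the permutation module are:
\begin{itemize}
\item $V$, twice, with $\kappa=6$;
\item three $3$-dimensional modules permuted by triality, once each, with
$\kappa=8$;
\item modules of dimensions $6$ and $8$, once each, with $\kappa=12$.
\end{itemize}
If $d=4$, then $a_x=0$ and there are at most two degrees. If $d=2$, then
$a=4$ and $a_x=1$, so the degrees are $3m,4m,6m,12m$. The space $\Pi_2$ is
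nonzero and stable under triality, so it is all of $\Sing_{4m}$. The element
$-1$ acts on the $8$-dimensional module by $-1$, so that module does not
occur in degree $6m$. Thus $\Sing_{6m}$ is irreducible and equals $\Pi_3$.

\subsection{Type $F_4$}

Here $N=24$ and $h=12$. We have $a=2$ for $d=3,4,6$, and $a=4$ for $d=2$;
otherwise $a\le1$. The modules with $\kappa<24$ are the constituents of the
permutation modules on the long and the short roots:
\[
\begin{array}{c|ccccc}
\tau&\mathbf1&V&Y_1,\,Y_2&Z&V\otimes Y_1,\,V\otimes Y_2\\ \hline
\kappa_\tau&0&12&12&16&18
\end{array}
\]
Here $Y_i$ is the $2$-dimensional module on which the class $C_i$ acts
trivially, and $Z=S^2V/\mathbf1$ has dimension $9$. The modules with
$\kappa>24$ are the sign twists of these.

If $\kappa_\tau=12$, then $\zeta^{c\kappa_\tau}$ has order $d$. The
eigenvalues of $\gamma$ have order $12$ on $V$ and order $3$ on $Y_i$. By
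Lemma \ref{Lm:Cox}(2), the value $\kappa=12$ is impossible for $d=2,4,6$.

\emph{The cases $d=3,4,6$.} Use the standard coordinates, with roots
proportional to $x_i$, $x_i\pm x_j$ and $x_1\pm x_2\pm x_3\pm x_4$. For
$d=3,6$ let $W_x=B_2$ act on the first two coordinates. For $d=4$ let
$x=(1,1,1,0)$, so that $W_x=A_2\times A_1$. Then $a_x=0$.

By inspection, every root is fixed by a reflection of $W_x$. So the
permutation modules on roots do not contain the sign character of $W_x$. By
Lemma \ref{Lm:Tools}(2), singular types have $\kappa\le24$.

For $d=3$ the value $18$ is impossible, because $-1$ acts on $V\otimes Y_i$
by $-1$ and the degree $6m$ is even. So the only value below $24$ is $12$
for $d=3$, $16$ for $d=4$, and $18$ for $d=6$. In each case there are at
most two degrees.

\emph{The case $d=2$.} Since $\kappa=12$ is excluded, Proposition
\ref{Pr:Mult} applies to $Z$ in degree $8m$. The character $\chi_Z$ has
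$3$-defect zero, so it vanishes on elements of order divisible by $3$. All
other elements satisfy $w^8=1$. Hence the multiplicity is
$4|W|^{-1}\sum_w\chi_Z(w)=0$.

Let $z_i$ be a point whose stabilizer is of type $A_2$ with reflections in
$C_i$; then $a_{z_i}=1$. By Lemma \ref{Lm:Tools}(3), a $W$-stable space of
singular vectors vanishing at $z_1$ and $z_2$ is divisible by $\delta^m$.
Thus
\[
[\Sing:\tau]\le\dim\tau^{W_{z_1}}+\dim\tau^{W_{z_2}}\qquad(\tau\ne\eps).
\]
The restrictions of $V$, $Y_i$ and $Z$ to these two subgroups do not contain
the sign character. Those of $V\otimes Y_i$ contain it once in total. So the
singular types with $24<\kappa<48$ are among the two modules
$V\otimes Y_i\otimes\eps$, each with multiplicity at most one.

Therefore the four degrees are $9m,12m,15m,24m$. The diagram automorphism
interchanges the two modules just found and preserves $\Pi_3\ne0$. So
$\Pi_3=\Sing_{15m}$. The points with $a_x=3$ are the multiples of roots, and
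modules with $\kappa=24$ do not occur in the permutation modules on roots.
By Lemma \ref{Lm:Tools}(4), $\Sing_{12m}=\Pi_2$.

\subsection{Type $H_4$}

Here $N=60$ and $h=30$. We have $a=2$ for $d=3,4,5,6,10$, and $a=4$ for
$d=2$; otherwise $a\le1$.

Identify the roots, up to scale, with the binary icosahedral group $\Gamma$
of unit quaternions. Then $W$ consists of the maps $z\mapsto pzq^{-1}$ and
$z\mapsto-p\bar zq$, with $p,q\in\Gamma$. The permutation module on the
roots is the sum of the irreducible modules $X_\rho$ of matrix coefficients
of the irreducible $\Gamma$-modules $\rho$. The character of $X_\rho$ is
$\chi_\rho(p)\chi_\rho(q)$ on maps of the first kind, and
$\chi_\rho(pq^{-1})$ on maps of the second kind. Hence
$\kappa=60(1-1/\dim\rho)$, that is,
\[
\kappa=0,\ 30,\ 40,\ 45,\ 48,\ 50\qquad\text{for}\qquad
\dim\rho=1,\ 2,\ 3,\ 4,\ 5,\ 6.
\]
The modules with $\kappa>60$ are the $X_\rho\otimes\eps$. All other modules
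are induced from the rotation subgroup and have $\kappa=60$.

If $d=4$, take for $x$ a root. Then $W_x=H_3$ and $a_x=0$, so singular types
have $\kappa=40$ or $48$, and we are done. From now on
$d\in\{2,3,5,6,10\}$.

\emph{Step 1: at most one value $\kappa<60$ occurs.} If $\dim\rho=2$, the
eigenvalues of $\gamma$ on $X_\rho$ have order $30$, whereas $\zeta^{30c}$
has order $d$. So $\kappa=30$ is impossible.

Let $\chi$ be the character of the defining $2$-dimensional module of
$\Gamma$. The trace on $V$ of the $r$-th power of a map of the first kind is
$\chi(p^r)\chi(q^r)$. For a map of the second kind it is
$1+(-1)^r+\chi((pq^{-1})^r)$. So, for nontrivial $\rho$, the right side of
\eqref{Eq:Mult} for $\tau=X_\rho$ equals
\[
\frac{u(u+1)}2,\qquad\text{where}\quad
u=\frac1{120}\sum_{g\in\Gamma}\chi_\rho(g)\chi(g^r).
\]
If $\rho(-1)\ne(-1)^r$, then $u=0$. Otherwise we use that $\Gamma$ is the
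union of $15$, $10$ and $6$ cyclic groups of orders $4$, $6$ and $10$, which
meet pairwise in $\{\pm1\}$. This gives
\[
u=k_4+k_6+k_{10}-\dim\rho .
\]
Here $k_n$ is the multiplicity of $\xi^r$ as an eigenvalue of $\rho(g)$, for
an element $g$ of order $n$ with eigenvalues $\xi^{\pm1}$ in the defining
module. We find:
\[
\begin{array}{c|c|c|c|c}
\dim\rho&d&r&(k_4,k_6,k_{10})&u\\ \hline
3&2,\,5,\,10&40m/d&(1,1,0)\text{ or }(1,1,1)&-1\text{ or }0\\
4&3&15m&(2,2,0)&0\\
5&2&24m&(3,1,1)&0
\end{array}
\]
Applying Proposition \ref{Pr:Mult} in increasing order of $\kappa$, we
exclude all these cases. For $d=5$ the value $\kappa=50$ is also impossible,
since $-1$ acts on that module by $-1$ and $10m$ is even. What remains below
$60$ is $50$ for $d=2,10$, $48$ for $d=3,6$, and $45$ for $d=5$.

\emph{Step 2: the values $\kappa>60$.} A reflection fixes $30$ roots. A
rotation of order $2$, $3$ or $5$ that fixes a plane fixes $4$, $6$ or $10$
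roots respectively. The Coxeter elements of $A_3$ and $A_1\times I_2(5)$,
and the other elements of these groups whose fixed space is a line, fix no
root. So the multiplicity of the sign character of $W_x$ in the permutation
module on roots is
\[
\begin{array}{ll}
(120-6\cdot30+3\cdot4+8\cdot6)/24=0&\text{for }W_x=A_3,\\
(120-6\cdot30+5\cdot4+4\cdot10)/20=0&\text{for }W_x=A_1\times I_2(5),\\
(120-5\cdot30+4\cdot10)/10=1&\text{for }W_x=I_2(5).
\end{array}
\]
If $d\ne2$, one of the first two subgroups has $a_x=0$. Then singular types
have $\kappa\le60$, and by Step 1 there are at most two degrees.

If $d=2$, the third subgroup has $a_x=1$. By Lemma \ref{Lm:Tools}(3), the
part of $\Sing$ with $60<\kappa<120$ is zero or irreducible. So there are
exactly four degrees, $\mu_2=30m$, and that part equals $\Pi_3$. The points
with $a_x=3$ are the multiples of roots, so Lemma \ref{Lm:Tools}(4) gives
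$\Sing_{30m}=\Pi_2$. This completes the proof of Theorem \ref{Th:Positive}.
\qed

\section{Appendix: multiplicities in the lowest degree}\label{Sec:App}

The complex used below, and its homotopy formula, are due to Dunkl, de Jeu
and Opdam \cite{DJO}; see also \cite[Section 2]{DO}.

\begin{proposition}\label{Pr:Mult}
Let $c$ be constant, and let $r=c\kappa_\tau$ be a positive integer. If
$\Sing_j=0$ for all $j<r$, then
\begin{equation}\label{Eq:Mult}
[\Sing_r:\tau]=\frac1{|W|}\sum_{w\in W}\chi_\tau(w)\tr_V(w^r).
\end{equation}
\end{proposition}

\begin{proof}
Let $C^i=\Hom_W(\tau,S_{r-i}\otimes\Lambda^iV)$. Consider the differential
$D=\sum_j\nabla_j\otimes(x_j\wedge)$, and the Koszul differential
$\partial:C^i\to C^{i-1}$. The homotopy formula says that
$D\partial+\partial D=r-c\sum_s(1-s)$, with $W$ acting diagonally. This
operator is zero on $C^\bullet$.

Hence the spaces $K^i=\ker\partial\cap C^i$ form a subcomplex for $D$, with
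$K^0=C^0$. The Koszul complex is exact, so up to sign we have an exact
sequence of complexes
\[
0\to K^\bullet\to C^\bullet\xrightarrow{\ \partial\ }K^{\bullet-1}\to0 .
\]
In degrees below $r$ the form $\langle\cdot,\cdot\rangle$ is nondegenerate,
and it identifies $D$ with the transpose of $\partial$. So $H^i(C)=0$ for
$i\ge2$. The long exact sequence gives $H^j(K)\cong H^{j+2}(K)$ for $j\ge1$,
and therefore these groups vanish. Thus
\[
[\Sing_r:\tau]=\dim H^0(K)=\sum_i(-1)^i\dim K^i .
\]
The kernel of $\partial$ on $S_{r-i}\otimes\Lambda^iV$ is the Schur module
of the hook $(r-i,1^i)$ for $i<r$, and is zero for $i\ge r$. The alternating
sum of the hook Schur functions is the power sum $p_r$, which gives
\eqref{Eq:Mult}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} M.~Balagovi\'c, A.~Puranik, Irreducible representations of the
rational Cherednik algebra associated to the Coxeter group $H_3$,
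\emph{J. Algebra} \textbf{405} (2014), 259--290.

\bibitem{BB} A.~Berenstein, Yu.~Burman, Quasiharmonic polynomials for
Coxeter groups and representations of Cherednik algebras, \emph{Trans. Amer.
Math. Soc.} \textbf{362} (2010), 229--260; arXiv:math/0505173.

\bibitem{BB2} A.~Berenstein, Yu.~Burman, Dunkl operators and canonical
invariants of reflection groups, \emph{SIGMA} \textbf{5} (2009), 057.

\bibitem{BE} R.~Bezrukavnikov, P.~Etingof, Parabolic induction and
restriction functors for rational Cherednik algebras, \emph{Selecta Math.}
\textbf{14} (2009), 397--425.

\bibitem{CE} T.~Chmutova, P.~Etingof, On some representations of the
rational Cherednik algebra, \emph{Represent. Theory} \textbf{7} (2003),
641--650.

\bibitem{Du1} C.~Dunkl, Singular polynomials for the symmetric groups,
\emph{Int. Math. Res. Not.} (2004), no.~67, 3607--3635.

\bibitem{Du2} C.~Dunkl, Singular polynomials and modules for the symmetric
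groups, \emph{Int. Math. Res. Not.} (2005), no.~39, 2409--2436.

\bibitem{DJO} C.~Dunkl, M.~de Jeu, E.~Opdam, Singular polynomials for finite
reflection groups, \emph{Trans. Amer. Math. Soc.} \textbf{346} (1994),
237--256.

\bibitem{DO} C.~Dunkl, E.~Opdam, Dunkl operators for complex reflection
groups, \emph{Proc. London Math. Soc.} \textbf{86} (2003), 70--108.

\bibitem{Et} P.~Etingof, Supports of irreducible spherical representations
of rational Cherednik algebras of finite Coxeter groups, \emph{Adv. Math.}
\textbf{229} (2012), 2042--2054.

\bibitem{ES} P.~Etingof, E.~Stoica, Unitary representations of rational
Cherednik algebras (with an appendix by S.~Griffeth), \emph{Represent.
Theory} \textbf{13} (2009), 349--370.

\bibitem{FS} M.~Feigin, A.~Silantyev, Singular polynomials from orbit
spaces, \emph{Compos. Math.} \textbf{148} (2012), 1867--1879.

\bibitem{GP} M.~Geck, G.~Pfeiffer, \emph{Characters of finite Coxeter groups
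and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem{Ro} R.~Rouquier, $q$-Schur algebras and complex reflection groups,
\emph{Mosc. Math. J.} \textbf{8} (2008), 119--158.

\bibitem{Sp} T.~A.~Springer, Regular elements of finite reflection groups,
\emph{Invent. Math.} \textbf{25} (1974), 159--198.

\end{thebibliography}

\end{document}
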